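# A necessary and sufficient condition in the strong law for branching Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouritzin, Lê and Sezer proved a strong law of large numbers for branching Volterra–Gaussian processes. They assumed finite offspring variance, a rate of memory loss, and a path regularity condition whose necessity they left open. We give a criterion that is necessary for their conclusion: one explicit Gaussian process must tend to zero. For finite offspring variance it is also sufficient when the variance of the motion has a finite limit. When that limit is infinite, it is sufficient under hypotheses weaker than theirs. We show that their regularity condition cannot simply be dropped. We also lower the offspring assumption to the optimal $L\log L$ condition, in the whole finite-limit case of their theorem and for fractional Brownian motion.

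## 1. Setting and results

### The model

A population starts from one particle. Each particle dies at rate $V$ and leaves an independent number $S$ of children, where $1<ES<\infty$. Put $\beta=V(ES-1)$. Let $I_t$ be the set of particles alive at time $t$, and let $N_t=|I_t|$.

Each particle $u$ carries a Brownian motion $W^u$ in $\mathbb R^d$. It agrees with that of the parent until the birth of $u$, and continues independently afterwards. The position of $u$ is
$$\xi^u_t=m(t)+\int_0^tK(t,s)\,dW^u_s .$$
Here $m$ is deterministic, and $K(t,\cdot)\in L^2$ is scalar and vanishes on $(t,\infty)$. We write $\xi,W$ for a single line of descent and $(\mathcal G_s)$ for the filtration of $W$. We assume that $\xi$ has right-continuous paths; for Theorem 2(i), separability is enough. Put
$$\sigma_1^2(t,s)=\int_0^sK(t,r)^2dr,\qquad \sigma_2^2(t,s)=\int_s^\infty K(t,r)^2dr,\qquad \sigma^2(t)=\sigma_1^2+\sigma_2^2 .$$
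Assume $\sigma(t)>0$ for large $t$, and set
$$k_t=K(t,\cdot)/\sigma(t),\qquad \eta_t^u=\int k_t\,dW^u,\qquad X_t=\sum_{u\in I_t}\delta_{\xi_t^u}.$$

The *global law* is the statement

**(G)** Almost surely on survival, $\mu_t:=N_t^{-1}\sum_{u\in I_t}\delta_{\eta^u_t}$ converges weakly to $N(0,I_d)$.

For the local law we assume

**(A)** $\sigma(t)\to\ell\in(0,\infty]$ and $m(t)/\sigma(t)\to z\in\mathbb R^d$.

Let $p_a$ be the $N(0,aI_d)$ density and $g_0(x)=(1+|x|)^{-d-1}$. Call a continuous function $g$ *admissible* if it is bounded (when $\ell<\infty$), or if $g/g_0$ vanishes at infinity (when $\ell=\infty$). The *local law* is

**(L)** Almost surely on survival, for all admissible $g$,
$$\sigma^d(t)\,X_t(g)/N_t\to\mathcal L(g):=\int p_1(z-y/\ell)\,g(y)\,dy .$$

By the Kesten–Stigum theorem [2, Ch. III], $e^{-\beta t}N_t\to F<\infty$ almost surely. If $E[S\log S]<\infty$, then $F>0$ almost surely on survival; otherwise $F=0$. Thus, when $E[S\log S]<\infty$, (L) says that
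$$e^{-\beta t}\sigma^d(t)X_t(g)\to F\,\mathcal L(g).\tag{1}$$
No weaker moment condition gives a nonzero right side.

### Known results

Kouritzin, Lê and Sezer [9, Theorem 2.2] prove (1), for exponentially decaying $g$ if $\ell=\infty$. They assume $ES^2<\infty$, (A), and the following two conditions.

**(C3)** There is $b(t)<t$ with $\sigma^d(t)e^{-\beta b(t)}\to0$ and $\sqrt{\log t}\,\sigma_1(t,b(t))/\sigma(t)\to0$.

**(C4)** There is an increasing sequence $t_n\ge n^\gamma$, for some $\gamma>0$, such that $t_{n+1}-t_n\to0$, $\sigma(t)/\sigma(t_n)\to1$ uniformly on $[t_n,t_{n+1}]$, $\sum_n\sigma^d(t_{n+1})e^{-\beta b(t_n)}<\infty$, and
$$\sum_n\sigma^d(t_n)\,P\Big(\sup_{t,t'\in[t_n,t_{n+1}]}|\xi_t-\xi_{t'}|>c\Big)<\infty\quad\text{for all }c>0.\tag{2}$$

They also allow a "typical" initial history. Conditioning on it and shifting time absorbs it into $m$, and their hypotheses become those above. They remark that it is not clear whether (C4) is needed.

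I know of no later improvement of this theorem. For Markov motions there are $L\log L$ strong laws under convergence assumptions on the mean semigroup [1, 3], and exact criteria for $L^2$ convergence [8]. For Brownian motion there are asymptotic expansions under higher logarithmic moments [7]. Later work on branching fractional Brownian motion concerns discrete approximations and the maximum [6].

### New results

Let $B$ be a real Brownian motion. The criterion is

**(★)** $\displaystyle Y_t:=\frac1{\sigma(t)}\int_0^te^{-\beta s/2}K(t,s)\,dB_s\to0$ almost surely as $t\to\infty$ through the rationals.

**Theorem 1.**

(i) (G) implies (★). Under (A), for any $\ell\in(0,\infty]$, (L) implies (★).

(ii) If $ES^2<\infty$, then (G) is equivalent to (★). If moreover (A) holds with $\ell<\infty$, then (L) is equivalent to (★).

When $\ell=\infty$, some further hypothesis is needed for (L). Indeed, (★) is unchanged when $K$ is multiplied by a positive function of $t$, while (L) fails if $\sigma^d(t)e^{-\beta t}\to\infty$.

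Given $t_n\uparrow\infty$ and $0\le b_n\le t_n$, put $\sigma_n=\sigma(t_n)$ and $\varepsilon_n=\sigma_n^de^{-\beta b_n}$. With $\max\emptyset=0$, put
$$\Gamma(s)=1+E\max_{n:\ b_n<s\le t_{n+1}}\sigma_n^d\,E[g_0(\xi_{t_n})\mid\mathcal G_s].$$

**Theorem 2.** Assume (A), (2), $E[S\log S]<\infty$, and one of the following.

(a) $ES^2<\infty$ and $\sum_n\varepsilon_n<\infty$.

(b) There are numbers $\theta_n\ge\varepsilon_n$ with $\sum_ne^{-c/\theta_n}<\infty$ for all $c>0$, and a measurable $R>0$ with $R(s)\ge\sigma_n^d/\theta_n$ whenever $s>b_n$, such that
$$\int_0^\infty\Gamma(s)\,E\big[S;\ e^{\beta s}/R(s)<S\le e^{\beta s}\big]\,ds<\infty.\tag{3}$$

Then:

(i) (L) holds provided that
$$\sum_n\exp\big(-c\,\sigma_n^2/\sigma_1^2(t_n,b_n)\big)<\infty\quad\text{for all }c>0.\tag{4}$$

(ii) If $ES^2<\infty$ and $\liminf_n\sigma_2(t_n,b_n)/\sigma_n>0$, then (L) is equivalent to (★).

With $b_n=b(t_n)$, the hypotheses of [9] imply (a) and (4). So Theorem 2 contains the theorem of [9], with more test functions when $\ell=\infty$.

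**Corollary 3.** Assume (A) and $E[S\log S]<\infty$. Then (L) holds in each of the following cases.

(i) $\ell<\infty$, and (C3) and (C4) hold.

(ii) $m$ is uniformly continuous on $[1,\infty)$, (C3) holds with $b(t)=t^\delta$ for some $\delta\in(0,1)$, and there are $h,A,c,C>0$ with
$$\|K(t,\cdot)-K(t',\cdot)\|_2\le C|t-t'|^h\qquad(|t-t'|\le1),$$
$$\sigma_2(t,s)\ge c\,\sigma(t)(1-s/t)^A\qquad(t\ge1,\ s\le t).$$

These cases cover the two main examples of [9]: fractional Ornstein–Uhlenbeck processes and fractional Brownian motion, for every Hurst index and dimension.

Section 6 gives three further applications. The first answers the question about (C4).

## 2. Tools

Constants $C$ may depend on whatever has been conditioned on, but not on time parameters.

**Martingale inequalities.** Let $M$ be a càdlàg martingale with $M_0=0$. If its jumps are bounded by $a$ and $\langle M\rangle\le v$, the Bernstein–Freedman inequality [11, Appendix B] gives
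$$P(|M_t|\ge c)\le2e^{-c^2/(2v+2ac)}.$$
If its jumps occur at deterministic times and are bounded by $a_1,a_2,\dots$, and $\langle M^c\rangle\le v$, the Azuma–Hoeffding inequality gives the bound $2\exp(-c^2/(2v+2\sum a_j^2))$.

**Fourier criterion.** Let $\nu_t$ be a countable family of random probability measures. If $\hat\nu_t(\zeta)\to e^{-|\zeta|^2/2}$ almost surely for each $\zeta$, then $\nu_t\Rightarrow N(0,I_d)$ almost surely. Indeed, Fubini's theorem gives almost surely convergence for almost every $\zeta$. Dominated convergence then gives convergence against all Schwartz functions.

**Lemma 4.** Let $G$ be a centred Gaussian process indexed by the large rationals, with $G_t\to0$ almost surely. Suppose that $Z_t\to0$ in probability and
$$Ee^{\lambda(Z_t-Z_{t'})}\le\exp\big(C\lambda^2E(G_t-G_{t'})^2\big)\quad\text{for all }\lambda\in\mathbb R\text{ and all }t,t'.$$
Then $Z_t\to0$ almost surely.

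*Proof.* The median of $\sup_{t\ge T}|G_t|$ tends to zero. Its mean is at most a universal multiple of its median [10, §3.1]. Talagrand's comparison theorem, a consequence of the majorizing measure theorem [10, Ch. 12], gives
$$E\sup_{t,t'\ge T}|Z_t-Z_{t'}|\le C\,E\sup_{t\ge T}|G_t|\to0 .$$
The supremum on the left decreases in $T$. So $Z_t$ converges almost surely, and its limit is zero. ∎

## 3. Proof of Theorem 1(i)

All times $t$ in this section are rational. Each of (G) and (L) implies that, almost surely on survival,
$$\frac1{N_t}\sum_{u\in I_t}p_{c_t}(z_t+\eta_t^u)\to p_{1+c}(z_\infty),\tag{5}$$
for some deterministic $0<c_t\to c\ge0$ and $z_t\to z_\infty$. Under (G), take $c_t=1$ and $z_t=0$. Under (L), take $g=p_1$, which gives $c_t=\sigma^{-2}(t)$ and $z_t=m(t)/\sigma(t)$.

Fix a surviving tree for which (5) holds almost surely and $N_s\le Ce^{\beta s}$. Define
$$\bar B_t=\int_0^tN_s^{-1/2}\sum_{u\in I_s}dW^u_s,\qquad Z_t=\int_0^t\frac{k_t(s)}{\sqrt{N_s}}\,d\bar B_s,\qquad v_t=\int_0^t\frac{k_t(s)^2}{N_s}\,ds\le1 .$$
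Then $\bar B$ is a standard Brownian motion in $\mathbb R^d$.

For $u\in I_t$, both $\eta^u_t$ and $Z_t$ have covariance $\big(\int_0^rk_t(s)N_s^{-1/2}ds\big)I_d$ with $\bar B_r$. Hence the whole family $(\eta_t^u-Z_t)_{t,u}$ is independent of $\bar B$. Each of its members has law $N(0,(1-v_t)I_d)$.

Condition on $\bar B$ and apply Fatou's lemma to (5). This gives
$$\liminf_t\ p_{1+c_t-v_t}(z_t+Z_t)\ge p_{1+c}(z_\infty)\quad\text{a.s.}\tag{6}$$
Since $\sup_{a>0}p_a(x)\le C|x|^{-d}$, it follows that $\limsup|Z_t|$ is bounded by a deterministic constant. As $Z_t\sim N(0,v_tI_d)$, this forces $v_t\to0$.

Now (6) gives $\limsup|z_\infty+Z_t|\le|z_\infty|$. The same holds for $-Z$, which has the same law. By the parallelogram identity, $Z_t\to0$ almost surely.

Finally, $e^{-\beta s}\le C/N_s$. So Lemma 4 applies to the process $Y$, with $G$ the first coordinate of $Z$. This proves (★). ∎

## 4. Proof of Theorem 1(ii)

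For $s\le t$ and $u\in I_s$, let $N_t^u$ count the descendants of $u$ in $I_t$, including $u$ itself if it is alive. Put
$$w_t(u)=N_t^u/N_t,\qquad q_t(s)=\sum_{u\in I_s}w_t(u)^2 .$$

In this section $W^u$ denotes the projection of the driving motion on a fixed unit vector. As in the classical Fourier approach (see [4]), we use the complex martingales
$$\mathcal E_s^u(k)=\exp\Big(i\int_0^sk\,dW^u+\frac12\int_0^sk^2\Big),\qquad \mathcal Z_t(k)=\frac1{N_t}\sum_{u\in I_t}\mathcal E^u_t(k).$$
Weights add up at branching events. So, given the tree, Itô's formula yields
$$\mathcal Z_t(k)=1+i\int_0^tk(s)\sum_{u\in I_s}w_t(u)\,\mathcal E^u_s(k)\,dW^u_s .\tag{7}$$

The main step is a contraction inequality whose constant does not depend on the tree.

**Lemma 5.** Fix a tree with $N_t>0$. Let $k,k'\in L^2[0,t]$ have norm at most $\Lambda$, and let $\omega\in\mathbb C$ have modulus one. For all real $\lambda$,
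$$E\exp\Big(\lambda\operatorname{Re}\omega\big(\mathcal Z_t(k)-\mathcal Z_t(k')\big)\Big)\le\exp\Big(C_\Lambda\lambda^2\int_0^t(k-k')^2q_t\,ds\Big).$$

*Proof.* Replacing $\omega$ by $-\omega$ if necessary, assume $\lambda>0$. Put $\Delta=k-k'$. Along a line of descent define
$$x_s=\int_0^s\Delta\,dW,\qquad r_s=\Big(x_s^2+\int_0^s\Delta^2\Big)^{1/2},\qquad D_s=\operatorname{Re}\omega\big(\mathcal E_s(k)-\mathcal E_s(k')\big).$$
We have $|\mathcal E|\le e^{\Lambda^2/2}$, $d\mathcal E(k)=ik\mathcal E(k)\,dW$, and $|\int_0^s(k^2-k'^2)|\le2\Lambda r_s$. Hence, for some $C_0=C_0(\Lambda)$,
$$|D|\le C_0r,\qquad dD=\psi\,dW,\qquad|\psi|\le C_0(|\Delta|+|k|r).$$

For $w\ge0$ define
$$\rho=\sqrt{1+w^2r^2},\qquad a(s)=2C_0+2(C_0+C_0^2)\int_s^tk^2,\qquad \Psi_s(w)=\frac{wD_s}{\rho}+a(s)(\rho-1).$$
We show that $\Psi$ behaves well both at and between branching events.

*At branching events.* Since $|wD|\le C_0\rho$ and $a\ge2C_0$,
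$$\frac{\partial}{\partial w}\frac{\Psi(w)}w=r^2\Big(\frac a{\rho(\rho+1)}-\frac{wD}{\rho^3}\Big)\ge0 .$$
Also $\Psi(0)=0$, and $\Psi(w)/w\to D$ as $w\downarrow0$. Therefore
$$\Psi(w)\ge wD,\qquad\sum_i\Psi(w_i)\le\Psi\Big(\sum_iw_i\Big).\tag{8}$$

*Between branching events.* Fix $w$, and put $A_1=w|\Delta|$ and $A_2=|k|wr/\rho$. Itô's formula gives $d\rho=\gamma\,dW+b\,ds$, where
$$\gamma=\frac{w^2x\Delta}\rho,\qquad b=\frac{w^2\Delta^2}\rho-\frac{w^4x^2\Delta^2}{2\rho^3}.$$
Thus $|\gamma|\le A_1$ and $0\le b\le A_1^2$. Also $w|\psi|/\rho\le C_0(A_1+A_2)$.

Write $d\Psi=\Sigma\,dW+\Theta\,ds$. Then
$$|\Sigma|=\Big|\frac{w\psi}\rho-\frac{wD\gamma}{\rho^2}+a\gamma\Big|\le(2C_0+a)A_1+C_0A_2,$$
and
$$\begin{aligned}\Theta&=-\frac{wDb}{\rho^2}+\frac{wD\gamma^2}{\rho^3}-\frac{w\psi\gamma}{\rho^2}+ab+a'(\rho-1)\\&\le(4C_0+a)A_1^2+C_0A_2^2+a'(\rho-1).\end{aligned}$$
Now $A_2^2=k^2(\rho^2-1)/\rho^2\le2k^2(\rho-1)$. By the choice of $a$, we have $(C_0+C_0^2)A_2^2+a'(\rho-1)\le0$. Since $a$ is bounded in terms of $\Lambda$,
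$$\Theta+\tfrac12\Sigma^2\le C_\Lambda w^2\Delta^2.\tag{9}$$

*Conclusion.* Distinct living particles have independent Brownian increments. By (8) and (9),
$$\exp\Big(\sum_{u\in I_s}\Psi^u_s(\lambda w_t(u))-C_\Lambda\lambda^2\int_0^s\Delta^2q_t\Big),\qquad 0\le s\le t,$$
is a positive local supermartingale starting at $1$. Take its expectation at $s=t$ and use the first inequality in (8). ∎

**Lemma 6.** Suppose $ES^2<\infty$. Almost surely on survival there is $C$ such that, for all $s\le t\le t'$,
$$q_t(s)\le Ce^{-\beta s},\qquad\sum_{u\in I_s}\big(w_t(u)-w_{t'}(u)\big)^2\le Ce^{-2\beta t/5}.$$

*Proof.* On survival, $e^{-\beta t}N_t$ is bounded above and away from zero. The second moment formula for $N_t$ and Doob's inequality give
$$E\sup_{t\ge s}\big|e^{-\beta t}N_t-e^{-\beta s}N_s\big|^2\le Ce^{-\beta s}.\tag{10}$$

For an integer $n$ and $u\in I_n$, let $J_u=\sup_{t\ge n}(e^{-\beta(t-n)}N^u_t)^2$. Given the past at time $n$, these are independent copies of an integrable variable $J$. Truncation at $e^{\beta n}$ and Chebyshev's inequality give
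$$P\Big(\sum_{u\in I_n}J_u>N_nEJ+e^{\beta n}\Big)\le e^{\beta n}P(J>e^{\beta n})+e^{-\beta n}E(J\wedge e^{\beta n})^2 .$$
The right side is summable because $EJ<\infty$. Hence $q_t(n)\le Ce^{-2\beta n}\sum_uJ_u\le Ce^{-\beta n}$. As $q_t(s)$ is nonincreasing in $s$, the first bound follows.

Applying (10) to each subtree rooted at time $n/2$ gives
$$E\sum_{u\in I_{n/2}}\sup_{t\ge n}\big|e^{-\beta t}N^u_t-e^{-\beta n}N_n^u\big|\le Ce^{-\beta n/4}.$$
By Borel–Cantelli, this sum is almost surely $O(e^{-\beta n/5})$. Normalizing, we get
$$\sum_{u\in I_{n/2}}|w_t(u)-w_{t'}(u)|\le Ce^{-\beta n/5}\qquad(t,t'\ge n).$$
Take $n=\lfloor t\rfloor$. For $s\le n/2$, the corresponding sum over $I_s$ is no larger, by the triangle inequality. This gives the second bound for such $s$. For $s>n/2$, the second bound follows from the first. ∎

**Proof of Theorem 1(ii).** Assume (★). Fix a surviving tree as in Lemma 6. Let $j(t)$ be the number of branching events up to time $t$. The law of large numbers for the offspring numbers gives $N_t/j(t)\to ES-1$, so we may assume $1+j(t)\asymp e^{\beta t}$.

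Fix $\zeta\ne0$ and project on $\zeta/|\zeta|$. Put $\kappa_t=|\zeta|k_t$ and
$$Z_t=\mathcal Z_t(\kappa_t)-1=e^{|\zeta|^2/2}\hat\mu_t(\zeta)-1 .$$
By (7) and Lemma 6, $E|Z_t|^2\le C\,EY_t^2\to0$ along the rationals.

For $t\le t'$, write
$$Z_t-Z_{t'}=\big[\mathcal Z_t(\kappa_t)-\mathcal Z_{t'}(\kappa_t)\big]+\big[\mathcal Z_{t'}(\kappa_t)-\mathcal Z_{t'}(\kappa_{t'})\big].$$
The first bracket vanishes if $j(t)=j(t')$. Otherwise, by (7) and Lemma 6, its real and imaginary parts are stochastic integrals with quadratic variation at most
$$Ce^{-2\beta t/5}\le C(1+j(t))^{-2/5}.$$
By Lemmas 5 and 6, the real and imaginary parts of the second bracket are subgaussian with variance parameter $C\,E(Y_t-Y_{t'})^2$.

Let $\gamma_0,\gamma_1,\dots$ be independent standard normal variables, independent of $Y$, and set
$$G_t=Y_t+(1+j(t))^{-1/5}\gamma_{j(t)}.$$
Then $G_t\to0$ almost surely. By Cauchy–Schwarz, the real and imaginary parts of $Z$ satisfy the hypothesis of Lemma 4 with this $G$. Hence $Z_t\to0$ almost surely along the rationals.

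The Fourier criterion gives (G) along the rationals. Right-continuity of the Gaussian paths makes $m$ and $\sigma$ right-continuous, and hence also $\mu_t$. So (G) holds. The converse is part (i).

Finally, $X_t/N_t$ is the image of $\mu_t$ under $x\mapsto m(t)+\sigma(t)x$. So (G) and (L) are equivalent under (A) with $\ell<\infty$. ∎

## 5. Proof of Theorem 2

We keep from [9] the split into times before and after $b_n$. We combine it with conditioning on the population size, an idea familiar from [5], and with a truncation of large families in the spirit of [1].

By Theorem 1, it suffices to prove (L) in two situations: under (4), and under the assumptions of part (ii) together with (G). In both, after discarding finitely many $n$,
$$\inf_n\sigma_n>0,\qquad\inf_nv_n>0,\qquad\text{where }v_n=\sigma_2^2(t_n,b_n)/\sigma_n^2.\tag{11}$$
Since $\varepsilon_n\to0$, we have $b_n\to\infty$.

### Step 1. Conditioning on the population size

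Let $\tau_j$ be the successive branching times and $S_j$ the corresponding offspring numbers. We extend $(S_j)$ to an infinite i.i.d. sequence after extinction. On survival put $\delta_j=(S_j-1)/N_{\tau_j}$. Almost surely on survival,
$$N_s\asymp e^{\beta s},\qquad j\asymp N_{\tau_j}\asymp e^{\beta\tau_j}.$$

If $ES^2<\infty$, the law of large numbers for $(S_j-1)^2$, summed over dyadic blocks of indices, gives
$$\sum_{\tau_j>b}\delta_j^2\le Ce^{-\beta b}.\tag{12}$$

In case (b), call $j$ *large* if $S_j>e^{\beta\tau_j}/R(\tau_j)$, and *small* otherwise. We claim that, almost surely on survival,
$$\sum_{j\text{ large}}|\delta_j|\,\Gamma(\tau_j)<\infty,\tag{13}$$
$$\sup_{j\text{ small},\ \tau_j>b_n}|\delta_j|+\sum_{j\text{ small},\ \tau_j>b_n}\delta_j^2\le C\theta_n\sigma_n^{-d}.\tag{14}$$

For (13), note that $S_j\le e^{\beta\tau_j}$ eventually, because $S_j/j\to0$. Also $|\delta_j|\le CS_je^{-\beta\tau_j}$ when $j$ is large. Now use (3) and the compensation formula
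$$E\sum_j\phi(\tau_j,S_j)=V\int_0^\infty e^{\beta s}E\phi(s,S)\,ds .$$

For (14), put $y_j=(S_j+1)/j$. The count $\#\{j:y_j>2^{-i}\}$ is a sum of independent indicators with mean at most $2^iE(S+1)$. By Chebyshev and Borel–Cantelli, it is almost surely $O(2^i)$. Summing over dyadic ranges gives
$$\sum_jy_j^2\,1_{\{y_j\le x\}}\le Cx\qquad(x>0).$$
Always $|\delta_j|\le Cy_j$. For small $j$ with $\tau_j>b_n$,
$$y_j\le C\big(R(\tau_j)^{-1}+e^{-\beta b_n}\big)\le C\theta_n\sigma_n^{-d}.$$
This proves (14).

From now on we condition on a surviving sequence $(\tau_j,S_j)$ with these properties. The particle $U_j$ that branches at $\tau_j$ is then uniform on $I_{\tau_j-}$, independently of the past. In particular, its driving path up to $\tau_j$ is a Brownian motion.

Let $\Phi$ be a bounded functional of $W$. Let $H_s=E[\Phi\mid\mathcal G_s]$ be its continuous martingale, with $dH=h\cdot dW$. Write $H^u,h^u$ for these processes evaluated along $W^u$, and set
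$$M_s=\frac1{N_s}\sum_{u\in I_s}H^u_s .$$
Then
$$d\langle M^c\rangle_s=N_s^{-2}\sum_{u\in I_s}|h^u_s|^2ds,\qquad M_{\tau_j}-M_{\tau_j-}=\delta_j\big(H^{U_j}_{\tau_j}-M_{\tau_j-}\big).\tag{15}$$
Each jump has conditional mean zero. So $M$ is a martingale with $M_0=E\Phi$.

### Step 2. Times after $b_n$

Fix $g=p_a*\nu$, where $a>0$, $\nu$ is a probability measure, and $g\le Cg_0$. Let $M^n$ be the martingale associated with $\Phi=\sigma_n^dg(\xi_{t_n})$. We prove that
$$\sup_{b_n\le s\le t_{n+1}}|M^n_s-M^n_{b_n}|\to0\quad\text{a.s.}\tag{16}$$

Put $a_s=a+\sigma_2^2(t_n,s)$. Then
$$H_s=\sigma_n^d\,(p_{a_s}*\nu)\big(E[\xi_{t_n}\mid\mathcal G_s]\big).$$
So $0\le H_s\le C\sigma_n^d$, and $M^n_{b_n}\le C$ by (11). The elementary bound $|\nabla p_v|^2\le Cv^{-1-d/2}p_v$ and Jensen's inequality give
$$|h_s|^2\le C\sigma_n^d\,K(t_n,s)^2a_s^{-1-d/2}H_s .$$
Since $da_s=-K(t_n,s)^2ds$, we have $\int K(t_n,s)^2a_s^{-1-d/2}ds\le(2/d)a^{-d/2}$.

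Fix $c\in(0,1)$, and stop at
$$T_n=t_{n+1}\wedge\inf\{s\ge b_n:|M^n_s-M^n_{b_n}|\ge c\}.$$
On $(b_n,T_n]$ we have $M^n_{s-}\le C$. By (15), on this interval:

- the continuous part has quadratic variation at most $C\varepsilon_n$;
- jump $j$ has size at most $C|\delta_j|\sigma_n^d$ and conditional variance at most $C\delta_j^2\sigma_n^d$.

In case (a), (12) and Chebyshev's inequality give $P(|M^n_{T_n}-M^n_{b_n}|\ge c)\le C\varepsilon_n$. This is summable.

In case (b), remove the large jumps. The remainder is still a martingale. By (14), its jumps and its predictable quadratic variation are at most $C\theta_n$. By Bernstein–Freedman, its increment over $(b_n,T_n]$ exceeds $c/2$ in absolute value with probability at most $2e^{-c'/\theta_n}$. This is summable.

The removed jumps total at most $C\sum_{j\text{ large},\,\tau_j>b_n}|\delta_j|H_j^*$, where
$$H_j^*=1+\max_{i:\ b_i<\tau_j\le t_{i+1}}\sigma_i^d\,E[g_0(\xi_{t_i})\mid\mathcal G_{\tau_j}]$$
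is evaluated along $W^{U_j}$. Since $EH_j^*=\Gamma(\tau_j)$, (13) shows that this is the tail of an almost surely convergent series.

In both cases, almost surely $|M^n_{T_n}-M^n_{b_n}|<c$ for all large $n$. This proves (16).

### Step 3. Times before $b_n$

Put $\chi_n^u=\int_0^{b_n}k_{t_n}dW^u$ and
$$f_n(x)=\frac1{N_{b_n}}\sum_{u\in I_{b_n}}p_{v_n}(x-\chi_n^u).$$
Then
$$M^n_{b_n}=\int g(y)\,f_n\Big(\frac{y-m(t_n)}{\sigma_n}\Big)dy .$$
By (11), the $f_n$ are uniformly bounded and uniformly Lipschitz. We claim that $f_n\to p_1$ locally uniformly, almost surely.

*Under (4).* We have $v_n\to1$. The fraction of $u\in I_{b_n}$ with $|\chi^u_n|>c$ has mean at most $2d\exp(-c^2/(2d(1-v_n)))$, which is summable. So this fraction tends to zero for each $c>0$, and the claim follows.

*Under (G) and $ES^2<\infty$.* Apply Step 1 to the real and imaginary parts of $\Phi=e^{i\zeta\cdot\eta_{t_n}}$. The resulting martingale equals $\hat f_n(\zeta)$ at time $b_n$ and $\hat\mu_{t_n}(\zeta)$ at time $t_n$. Between these times, its continuous quadratic variation is at most $Ce^{-\beta b_n}$, and jump $j$ is at most $2|\delta_j|$. By (11), (12) and Azuma–Hoeffding,
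$$P\big(|\hat f_n(\zeta)-\hat\mu_{t_n}(\zeta)|>c\big)\le4e^{-c'/\varepsilon_n}.$$
This is summable under either (a) or (b). By (G) and the Fourier criterion, $f_n(x)dx\Rightarrow p_1(x)dx$. Equicontinuity gives the claim.

By (A) and dominated convergence, $M^n_{b_n}\to\mathcal L(g)$ almost surely.

### Step 4. All test functions and all times

For $t\in[t_n,t_{n+1})$, define
$$\tilde X_t=\frac{\sigma_n^d}{N_t}\sum_{u\in I_t}\delta_{\xi^u_{t_n}} .$$
For $g$ as in Step 2 we have $\tilde X_t(g)=M^n_t$. So Steps 2 and 3 give $\tilde X_t(g)\to\mathcal L(g)$.

Almost surely this holds simultaneously for all $p_a(\cdot-y)$ with rational $a,y$, and for $p_1*g_0\asymp g_0$. In particular, $\limsup\tilde X_t(g_0)<\infty$.

Let $\mathcal C$ be the space of continuous $g$ with $g/g_0$ vanishing at infinity, normed by $\|g/g_0\|_\infty$. Translations act continuously on $\mathcal C$, and translation by $y$ has norm at most $(1+|y|)^{d+1}$. The Gaussian kernels above span a dense subspace: approximate by a compactly supported function, convolve with $p_a$, and take Riemann sums. Hence, almost surely, $\tilde X_t(g)\to\mathcal L(g)$ for all $g\in\mathcal C$.

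For $g\in\mathcal C$ we have $\sup_{|y|\le c}|g(x+y)-g(x)|\le\omega_g(c)g_0(x)$, where $\omega_g(c)\to0$ as $c\downarrow0$. Thus
$$\Big|\frac{\sigma_n^d}{N_t}X_t(g)-\tilde X_t(g)\Big|\le\omega_g(c)\tilde X_t(g_0)+2\|g\|_\infty\,\sigma_n^d\pi_t,\tag{17}$$
where $\pi_t$ is the fraction of $u\in I_t$ with $|\xi^u_t-\xi^u_{t_n}|>c$.

Apply Step 1 with $\Phi$ the indicator of the event in (2). Then $H_t=1$ whenever $|\xi_t-\xi_{t_n}|>c$. This holds on a countable separability set of times, and hence for all $t\in[t_n,t_{n+1})$ by continuity of $H$. So $\pi_t\le M_t$, and Doob's inequality gives
$$P\Big(\sigma_n^d\sup_{t\in[t_n,t_{n+1})}\pi_t>c'\Big)\le\sigma_n^d\,E\Phi/c' .$$
This is summable by (2). Let $t\to\infty$ and then $c\downarrow0$ in (17). We obtain $\sigma_n^dX_t(g)/N_t\to\mathcal L(g)$.

By (2), the Gaussian variables $\xi_t-\xi_{t_n}$ tend to zero in probability, uniformly for $t\in[t_n,t_{n+1}]$. Therefore
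$$|\sigma(t)-\sigma_n|\le\|K(t,\cdot)-K(t_n,\cdot)\|_2\to0\quad\text{uniformly on }[t_n,t_{n+1}],\tag{18}$$
and we may replace $\sigma_n$ by $\sigma(t)$. This is (L) when $\ell=\infty$.

When $\ell<\infty$, we have shown that $X_t/N_t$ converges vaguely to a probability measure. It therefore converges weakly, which is (L). ∎

## 6. Applications

### Proof of Corollary 3

We check (b), (2) and (4), discarding finitely many $n$ where needed.

**(i)** Take $b_n=b(t_n)$ and $\theta_n=\sqrt{\varepsilon_n}$. Conditions (2) and (4) follow from (C3) and (C4). Also $\sum e^{-c/\theta_n}\le C\sum\varepsilon_n<\infty$. Here $\Gamma$ is bounded, and we can take $R(s)=Ce^{\beta s/2}$. So the integral in (3) is at most $C\,E[S(1+\log^+S)]$.

**(ii)** Put $\alpha=1/(1+Ad)$. Choose $\kappa<1$ so close to $1$ that $\gamma:=1/\kappa-\alpha<1$. Take
$$t_n=n^\kappa,\qquad b_n=t_n^\delta,\qquad\theta_n=1/n.$$
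The Hölder bound gives $\sigma(t)\le C(1+t)$. So $\varepsilon_n\le\theta_n$ eventually, and we can take $R(s)=C(1+s)^C$.

Condition (4) follows from (C3). Dudley's entropy bound and Gaussian concentration bound the probability in (2) by $C\exp(-c'n^{2h(1-\kappa)})$, so (2) holds.

To bound $\Gamma(s)$ for $s\ge1$, split the indices in its definition. There are $O(s^\gamma)$ indices with $t_n\le s+s^{1-\alpha}$. Each contributes at most $\sigma_n^dEg_0(\xi_{t_n})\le C$ in expectation. For every other index,
$$\sigma_n^dE[g_0(\xi_{t_n})\mid\mathcal G_s]\le C\big(\sigma_n/\sigma_2(t_n,s)\big)^d\le Cs^{\alpha Ad}=Cs^{1-\alpha}.$$
Hence $\Gamma(s)\le C(1+s)^\gamma$.

For fixed $S\ge1$, put $s_0=\beta^{-1}\log S$. The times $s$ that contribute to (3) lie in $[s_0,s_0+C\log(2+s_0)]$. So the integral is at most
$$C\,E\big[S(1+\log^+S)^\gamma\log(2+\log^+S)\big]<\infty .\qquad∎$$

For fractional Brownian motion, (C3) with $b(t)=\sqrt t$ is verified in [9, §6]. The two kernel bounds hold with $h=A=H$. The first follows from the variance of the increments. The second follows from $\sigma_2(t,s)\ge c(t-s)^H$, which one gets by conditioning on the whole past in the Mandelbrot–Van Ness representation. For fractional Ornstein–Uhlenbeck processes, (C3) and (C4) are verified in [9, §6].

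### Example 1: (C4) cannot be dropped, but is far from necessary

Assume $ES^2<\infty$. Choose positive integers $Q_n$ for $n\ge3$. Split $[n-3,n-2]$ into $Q_n$ equal intervals, with $L^2$-normalized indicators $e_{n,i}$, $0\le i<Q_n$.

Set $\varphi_t=e_{n,i}$ at the node $t=n+i/Q_n$. Between consecutive nodes, with values $e$ and $e'$, interpolate by $e\cos\vartheta+e'\sin\vartheta$, where $\vartheta$ runs linearly from $0$ to $\pi/2$. Set $\varphi_t=(t-2)_+e_{3,0}$ for $t\le3$. Define
$$\xi_t=e^{-t}W_t+\int\varphi_t\,dW .$$

This process is continuous, and $\varphi_t$ is supported in $[t-4,t-1]$. So $W$ can be recovered from $\xi$ one unit interval at a time, and the representation is canonical, as [9] requires. Condition (A) holds with $\ell=1$, and (C3) holds with $b(t)=t/2$.

**Claim.** (L) holds if and only if $\log Q_n=o(e^{\beta n})$.

*Proof.* The term $e^{-t}W_t$ does not affect (★). So (★) says that
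$$\max_i\Big|\int e_{n,i}(s)e^{-\beta s/2}dB_s\Big|\to0\quad\text{a.s.}$$
These integrals are independent centred normal variables with variances of order $e^{-\beta n}$. By both Borel–Cantelli lemmas, (★) holds exactly when
$$\sum_nQ_n\,P\big(|N(0,1)|>ce^{\beta n/2}\big)<\infty\quad\text{for all }c>0 .$$
This is equivalent to $\log Q_n=o(e^{\beta n})$. Apply Theorem 1. ∎

Thus the theorem of [9] is false without (C4). Multiplying $\xi_t$ by $1+t$ gives a counterexample with $\ell=\infty$, by Theorem 1(i).

On the other hand, (C4) forces $Q_n$ to grow at most polynomially, since by (18) each late interval $[t_j,t_{j+1}]$ contains at most one node. The true threshold is doubly exponential.

### Example 2: all continuous moving averages

Let $ES^2<\infty$, $m=0$ and $K(t,s)=\phi(t-s)$, where $0\ne\phi\in L^2(0,\infty)$. Suppose that the stationary process $\int_{-\infty}^t\phi(t-s)\,dB_s$ has continuous paths.

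**Claim.** (L) holds. No decay rate for $\phi$ and no modulus of continuity is needed.

*Proof.* Here $\ell=\|\phi\|_2$. Put $\tilde Y_t=\sigma(t)Y_t$ and $v(t)=E\tilde Y_t^2$. Then $\int_0^\infty v=\|\phi\|_2^2/\beta$, and $e^{\beta t}v(t)$ is nondecreasing. Hence, for $h>0$, the numbers $v_i=\sup_{[ih,(i+1)h]}v$ are summable.

Let $\omega(h)$ be the expected oscillation of the stationary process on $[0,h]$. By continuity, $\omega(h)\to0$ as $h\downarrow0$. The increments of $\tilde Y$ have no larger variance than those of the stationary process. So the Sudakov–Fernique inequality and Gaussian concentration give
$$P\Big(\sup_{[ih,(i+1)h]\cap\mathbb Q}|\tilde Y|>\omega(h)+\sqrt{v_i}+c\Big)\le e^{-c^2/(2v_i)} .$$
This is summable in $i$. Thus $\limsup|\tilde Y_t|\le\omega(h)$ for every $h$, which proves (★). Apply Theorem 1. ∎

### Example 3: exponential spreading

For $\xi_t=e^tx+\int_0^te^s\,dW_s$ and $\beta>d$, only a weak law is proved in [9]. Condition (C4) fails here, because by (18) it forces $\sigma$ to grow at most polynomially.

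**Claim.** If $\beta>d$ and $E[S\log^2S]<\infty$, then (L) holds, with $z=\sqrt2\,x$.

*Proof.* Choose $\kappa\in(d/\beta,1)$ and $0<\epsilon<\beta\kappa-d$. Take
$$t_n=\tfrac13\log n,\qquad b_n=\kappa t_n,\qquad\theta_n=e^{-\epsilon t_n},\qquad R(s)=e^{(d+\epsilon)s/\kappa}.$$
On $[t_n,t_{n+1}]$, the mean changes by $O(n^{-2/3})$ and the martingale part gains variance $O(n^{-1/3})$. This gives (2). Condition (4) holds because $\sigma_1(t_n,b_n)/\sigma_n$ decays as a power of $n$. The conditions on $\theta_n$ and $R$ are immediate.

It remains to check (3). Splitting the convolution integral gives
$$(p_v*g_0)(y)\le C(1+\sqrt v+|y|)^{-d}.$$
In $\Gamma(s)$, the terms with $t_n\ge s+1$ are therefore uniformly bounded. There is at most one term with $t_n<s$, and it has bounded mean. For $s\le t_n\le s+1$ we have $e^{t_n}-e^s\le\sqrt2\,\sigma_2(t_n,s)$, so all these terms are at most $Ce^{ds}(1+|\xi_s|)^{-d}$.

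For $s\ge1$, the density of $\xi_s$ is at most $Ce^{-ds}$. Splitting at $|\xi_s|=e^s$ gives $\Gamma(s)\le C(1+s)$. Since $(d+\epsilon)/\kappa<\beta$, the integral in (3) is at most $C\,E[S(1+\log^+S)^2]$. Apply Theorem 2(i). ∎

## References

1. S. Asmussen and H. Hering, Strong limit theorems for general supercritical branching processes with applications to branching diffusions, *Z. Wahrsch. Verw. Gebiete* 36 (1976).
2. K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.
3. V. Bansaye, T. Berah and B. Cloez, Strong law of large numbers and $L\log L$ condition for supercritical branching processes, arXiv:2503.03324.
4. J. D. Biggins, Uniform convergence of martingales in the branching random walk, *Ann. Probab.* 20 (1992).
5. P. Donnelly and T. G. Kurtz, Particle representations for measure-valued population models, *Ann. Probab.* 27 (1999).
6. A. González Casanova and J. L. Igelbrink, Branching fractional Brownian motion: discrete approximations and maximal displacement, arXiv:2310.04386.
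7. H. Hou, Y.-X. Ren and R. Song, Asymptotic expansion for additive measure of branching Brownian motion, arXiv:2310.18632.
8. M. Jonckheere and S. Saglietti, On laws of large numbers in $L^2$ for supercritical branching Markov processes beyond $\lambda$-positivity, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020), 265–295.
9. M. A. Kouritzin, K. Lê and D. Sezer, Laws of large numbers for supercritical branching Gaussian processes, arXiv:1609.06701.
10. M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
11. G. R. Shorack and J. A. Wellner, *Empirical Processes with Applications to Statistics*, Wiley, 1986.
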